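# The least degree of a CM point on $X_1(N)$: limit law, mean value and extreme values

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $d_i(N)$ be the least degree over $\mathbb Q$ of a CM point on $X_i(N)$, for $i=0,1$. We prove unconditionally that $d_i(N)$, divided by an explicit multiplicative function, has a Rayleigh limiting distribution, and we give an asymptotic formula for its mean. We also sharpen the bounds of Clark, Cook and Stankewicz at prime level and, under GRH, the lower bound for the maximal order.

## 1. Introduction

The letters $p,q$ denote primes, and $\omega(N)$ is the number of distinct prime factors of $N$. For $\frac12\le\theta<1$, let $\mathrm{ZF}(\theta)$ be the statement that no Dirichlet $L$-function vanishes in $\Re s>\theta$. Thus GRH is $\mathrm{ZF}(\frac12)$.

### Previous results

Clark, Cook and Stankewicz [CCS, Theorems 4 and 5] proved that:

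- $d_1(p)\ll_\varepsilon p^{1+1/(8\sqrt e)+\varepsilon}$, and under GRH $d_1(p)\ll p\log p\log\log p$;
- for each $C$, one has $d_1(p)>Cp$ for a positive proportion of primes.

Bourdon and Clark [BC] later found the exact least degree for each fixed CM order. Clark and Pollack [CP] found the maximal order of CM torsion subgroups. What remains is the minimization over all CM fields.

The best results I know on this are those of Clark, Genao, Pollack and Saia [CGPS]. I quote them from memory, and none is used below. For almost all $N$ they bound $d_0(N)$ between two different powers of $\log N$. Under GRH they show
$$\frac{\log2}4\le \mathfrak m:=\limsup_{N\to\infty}\frac{\log d_0(N)\,\log\log N}{\log N}\le\log 2 .$$

The recent preprint [O] proves $\mathrm{ZF}(\frac78)$, and a proof of GRH has been announced by Alpöge, as reported in [G]. I state these inputs as hypotheses wherever they are used. Under $\mathrm{ZF}(\theta)$, the argument of [CCS] with Littlewood's bound for $L(1,\chi)$ gives $d_1(p)\ll p(\log p)^{1/(2-2\theta)}\log\log\log p$.

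### New results

Let $w$ be the multiplicative function with
$$w(p^a)=\frac{(p-1)^2+2p^{1-2\lfloor a/2\rfloor}+p^{2-2\lceil a/2\rceil}}{p^2+p+1}\qquad(a\ge1).$$
Then $\frac17\le w(p^a)\le1$ and $w(p^a)=1+O(1/p)$. Put
$$\kappa=\frac{\pi^2}{2\zeta(3)},\qquad \lambda(N)=\kappa\,w(N)\,2^{-\omega(N)}.$$
Throughout, $\tilde d(N)$ denotes either $d_0(N)/2$ or $d_1(N)/\varphi(N)$.

**Theorem A.** *For every $t>0$, the set of $N$ with $\tilde d(N)>t\,\lambda(N)^{-1/2}$ has natural density $e^{-t^2}$.*

*More precisely, fix $R\ge2$. Among the $N\le x$ with $\omega(N)=k$, the proportion in this set tends to $e^{-t^2}$, uniformly for $R^{-1}\le k/\log\log x\le R$.*

So $d_1(N)$ typically has the order of magnitude $\varphi(N)2^{\omega(N)/2}$. In particular $d_1(N)=N(\log N)^{\frac12\log2+o(1)}$ for almost all $N$.

**Theorem B.** *For $i=0,1$ we have $\sum_{N\le x}d_i(N)\sim C_i\,x^{1+i}(\log x)^{\sqrt2-1}$, where*
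$$C_i=\frac{\sqrt{2\zeta(3)/\pi}}{4^i\,\Gamma(\sqrt2)}\prod_p\Big(1-\frac1p\Big)^{\sqrt2}\bigg(1+\Big(1-\frac1p\Big)^i\sum_{a\ge1}\frac{\sqrt{2/w(p^a)}}{p^a}\bigg).$$

**Theorem C.** *(a) For $C\ge1$, the primes with $d_1(p)>Cp$ have a natural density $\delta(C)$ among all primes. With the constant $\beta>0$ defined in §7,*
$$\delta(C)=\exp\big(-(\beta+o(1))\,C^2/\log C\big)\qquad(C\to\infty).$$

*(b) Assume $\mathrm{ZF}(\theta)$. Then $d_1(p)\ll p(\log p)^{1/(2-2\theta)}$ for all $p$, and $d_1(p)\gg p\sqrt{\log p\log\log p}$ for infinitely many $p$.*

The upper bound is $O(p\log^4p)$ by [O], and $O(p\log p)$ under GRH.

**Theorem D.** *Under GRH, $\mathfrak m\ge\frac13\log2$. The same holds with $d_1(N)/N$ in place of $d_0(N)$.*

Theorems A, B and C(a) are unconditional and do not use [O]. Theorems C(b) and D narrow the known gaps but do not close them. Implied constants may be ineffective.

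## 2. Reduction to class numbers

Let $\mathcal D$ be the set of negative fundamental discriminants, with Kronecker characters $\chi_D$ and class numbers $h(D)$. Define a multiplicative function $c_D$, and then $\eta$, by
$$c_D(p^a)=\begin{cases}1&\chi_D(p)=1,\\ p^{\lfloor a/2\rfloor}&\chi_D(p)=0,\\ (p+1)p^{\lceil a/2\rceil-1}&\chi_D(p)=-1,\end{cases}\qquad \eta(N)=\min_{D\in\mathcal D}h(D)c_D(N).$$
The next proposition is in substance known from [BC] and [CGPS].

**Proposition 1.** *Let $N\ge3$ and $D\in\mathcal D$. Define $\tilde d_D(N)$ like $\tilde d(N)$, using only points with CM field $K=\mathbb Q(\sqrt D)$. Then*
$$\tfrac16h(D)c_D(N)\le\tilde d_D(N)\le h(D)c_D(N).$$
*Equality holds on the right if $D<-4$ and some odd prime factor of $N$ splits in $K$. In particular, $\eta(N)/6\le\tilde d(N)\le\eta(N)$.*

*Proof.* Such a point $\xi$ of $X_0(N)$ is a pair of lattices $\Lambda\subset\Lambda'\subset K$ with $\Lambda'/\Lambda\cong\mathbb Z/N$, up to scaling. On $X_1(N)$ one also chooses a generator of the quotient. Let $\mathcal O$, of conductor $f$, be the largest order preserving both lattices.

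By the main theorem of complex multiplication [Sh, Theorem 5.4], the conjugates of $\xi$ over $K$ form its orbit under the finite idèles of $K$. Hence on $X_0(N)$,
$$[K(\xi):K]=\#\operatorname{Pic}\mathcal O=\frac{h(D)\psi(f)}{[\mathcal O_K^\times:\mathcal O^\times]},\qquad \psi(f)=f\prod_{p\mid f}\Big(1-\frac{\chi_D(p)}p\Big).$$
The group $\hat{\mathbb Z}^\times$ permutes the generators transitively. So on $X_1(N)$ this degree is multiplied by $\varphi(N)/u$, where $u\ge2$ is the order of the image of $\mathcal O^\times$ in $(\mathbb Z/N)^\times$. After division by $2$ or $\varphi(N)$ respectively, $[K(\xi):K]$ lies between $h(D)\psi(f)/\#\mathcal O_K^\times$ and $h(D)\psi(f)/2$.

A conductor $f$ occurs exactly when there is a ring homomorphism $\mathcal O\to\mathbb Z/N$. The action on $\Lambda'/\Lambda$ gives one, and conversely we may take $\Lambda'=\mathcal O$ and $\Lambda$ the kernel. Writing $\mathcal O_K=\mathbb Z[\tau]$, the condition is that $N$ divides the norm of $b+f\tau$ for some $b\in\mathbb Z$.

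The supremum over $b$ of the $p$-adic valuation of this norm is $\infty$, $2v_p(f)+1$ or $2v_p(f)$, according as $p$ is split, ramified or inert. So the possible $f$ are the multiples of one integer $f_0$, with $v_p(f_0)=0$, $\lfloor a/2\rfloor$ or $\lceil a/2\rceil$ respectively when $p^a\parallel N$. Now $\psi(f)\ge\psi(f_0)=c_D(N)$, and $[\mathbb Q(\xi):\mathbb Q]$ is once or twice $[K(\xi):K]$. This proves the inequalities.

Finally let $D<-4$, and let $p\mid N$ be odd and split. If $p\mid f$, then $\psi(f)\ge2c_D(N)$. If $p\nmid f$, the subgroup of order $p$ in $\Lambda'/\Lambda$ is killed by exactly one of the two conjugate primes of $\mathcal O$ above $p$. An automorphism of $\mathbb C$ fixing $\xi$ must fix that prime, so $K\subset\mathbb Q(\xi)$. In both cases the normalized degree over $\mathbb Q$ is at least $h(D)c_D(N)$. ∎

## 3. Characters and class numbers

We use the Pólya–Vinogradov inequality, Siegel's theorem $h(D)=|D|^{1/2+o(1)}$, the Siegel–Walfisz theorem, and the following large sieve.

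**(LS)** Let $D$ run over fundamental discriminants with $|D|\le X$, and $b$ over odd squarefree integers up to $B$. The matrix $(\chi_D(b))$ has squared operator norm $\ll_\varepsilon X^\varepsilon(X+B)$.

For $B\le X^2$ this is Heath-Brown's theorem [HB, Theorem 1], after separating the $2$-part of $D$. For $B>X^2$ it is the classical multiplicative large sieve.

Write $\mathbb E_D$ for the average over either of the families
$$\mathcal D(X)=\{D\in\mathcal D:|D|\le X\},\qquad \mathcal Q(X)=\{q^*=(-1)^{(q-1)/2}q:\ 2<q\le X\}.$$

**Lemma 2.** *If $P\ge2$ and $|a_p|\le1$, then*
$$\mathbb E_D\Big|\frac1P\sum_{P<p\le2P}a_p\chi_D(p)\Big|\ll\min(P,X)^{-1/6}.$$

*Proof.* It suffices to bound the mean square by $O(\min(P,X)^{-1/3})$. If $P>X^{1/2}$, then (LS) bounds the sum of the squares by $O(X^{1/2+\varepsilon})$, which is enough.

If $P\le X^{1/2}$, extend the sum to all integers $|D|\le X$ and expand the square. Pólya–Vinogradov gives $O(X/P+P\log P)$. This suffices unless the family is $\mathcal Q(X)$ and $P<\log^2X$. In that case $\chi_{q^*}(pp')=\big(\frac{pp'}q\big)$ has mean $O(\log^{-2}X)$ for $p\ne p'$, by Siegel–Walfisz. The mean square is then $O(1/P)$. ∎

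We use the standard random Euler product model (see [So]). Take independent random variables $U$, $\sigma$ and $\mathbb X_p$, with $U$ uniform on $[0,1]$.

- For $\mathcal D(X)$, let $\sigma=-1$. Let $\mathbb X_p=0$ with probability $1/(p+1)$, the values $\pm1$ being equally likely.
- For $\mathcal Q(X)$, let $\sigma$ and the $\mathbb X_p$ be uniform signs.

Let $\Delta$ denote $1$ or a fundamental discriminant, and put $\mathbb L_\Delta=\prod_p(1-\chi_\Delta(p)\mathbb X_p/p)^{-1}$. The term $D=\Delta$ is omitted from averages.

**Lemma 3.** *(a) For fixed real $A$, we have $\mathbb E_DL(1,\chi_\Delta\chi_D)^A\ll_A1$, uniformly for $|\Delta|\le X$.*

*(b) As $X\to\infty$, any fixed finite collection of the quantities $|D|/X$, $\operatorname{sgn}D$, $\chi_D(p)$, $L(1,\chi_\Delta\chi_D)$ converges jointly in law to the corresponding $U$, $\sigma$, $\mathbb X_p$, $\mathbb L_\Delta$.*

*Proof.* Put $b_j=\sum_{2^j<p\le2^{j+1}}\chi_\Delta\chi_D(p)/p$ and $J=\lfloor X^{1/(12|A|+12)}\rfloor$. By Siegel–Walfisz, the primes above $2^{J+1}$ contribute $o(1)$ to $\log L(1,\chi_\Delta\chi_D)$. Since $|\sum_{i<j}b_i|\le\log j+O(1)$, telescoping gives
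$$L(1,\chi_\Delta\chi_D)^A\ll\exp\Big(A\sum_{j=1}^Jb_j\Big)\ll1+\sum_{j=1}^Jj^{|A|}|b_j|.$$
Lemma 2 gives $\mathbb E_D|b_j|\ll2^{-j/6}+X^{-1/6}$, which proves (a).

The same bound shows that truncating the Euler product at $2^i$ changes its logarithm by $O(2^{-i/6})+o(1)$ in mean. For truncated products, (b) follows from the distribution of squarefree integers, or of primes, in fixed progressions. Now let $i\to\infty$. ∎

Define
$$S(a,H)=\{D\in\mathcal D:h(D)c_D(a)\le H\},\qquad F_H(a)=2^{\omega(a)}H^{-2}\,\#S(a,H).$$
The case $a=1$ of part (b) below is due to Soundararajan [So].

**Lemma 4.** *(a) For $T,H\ge1$, at most $O(H^2/T)$ elements of $S(1,H)$ have $|D|>TH^2$. Hence $\#S(1,H)\ll H^2$ for all $H>0$.*

*(b) For fixed $a$, we have $F_H(a)\to\kappa w(a)$ as $H\to\infty$.*

*Proof.* We have $h(D)\ge\sqrt{|D|}\,L(1,\chi_D)/\pi$, with equality for $D<-4$. By Lemma 3(a) with $A=-4$, the set $S(1,H)$ has $O(H^4/X)$ elements with $X<|D|\le2X$. Summing dyadically gives (a).

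Let $\mathbf c$ be $c_D(a)$ with each $\chi_D(p)$ replaced by $\mathbb X_p$. Since $\#\mathcal D(X)\sim3X/\pi^2$, Lemma 3(b) shows that $S(a,H)\cap\mathcal D(TH^2)$ has
$$\Big(\tfrac3{\pi^2}\,\mathbb E\min\big(T,\pi^2(\mathbb L_1\mathbf c)^{-2}\big)+o(1)\Big)H^2$$
elements. Letting $T\to\infty$ and using (a), we get $\#S(a,H)\sim3H^2\,\mathbb E(\mathbb L_1\mathbf c)^{-2}$.

The partial products of $\mathbb L_1^{-1}$ form an $L^2$-bounded martingale, so this expectation is the product of its local factors. At $p\nmid a$ the factor is $(1-p^{-3})/(1-p^{-2})$. At $p^j\parallel a$, direct computation gives this number times $w(p^j)/2$. Finally $3\zeta(2)/\zeta(3)=\kappa$. ∎

The key estimate says that adjoining one prime to $a$ changes $F_H$ very little on average.

**Lemma 5.** *Uniformly for $a\ge1$ and $P,H\ge2$,*
$$\sum_{P<p\le2P,\ p\nmid a}\frac{|F_H(ap)-F_H(a)|}p\ll2^{\omega(a)}\min(P,H)^{-1/12}.$$

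*Proof.* By the definition of $c_D(p)$,
$$2\,\#S(ap,H)-\#S(a,H)=\sum_{D\in S(a,H)}\big(\chi_D(p)+1_{p\mid D}\big)+2\,\#\Big\{D\in S\big(a,\tfrac H{p+1}\big):\chi_D(p)=-1\Big\}.$$
Put $M=\min(P,H)$ and $X=M^{1/12}H^2$. By Lemma 4(a), the last term is $O(H^2/p^2)$, and the terms with $|D|>X$ contribute $O(H^2M^{-1/12})$. The remaining terms $1_{p\mid D}$ contribute at most $X/P$. For suitable $|a_p|\le1$, Lemma 2 gives
$$\sum_{P<p\le2P}\frac1p\Big|\sum_{D\in S(a,H)\cap\mathcal D(X)}\chi_D(p)\Big|\le\sum_{D\in\mathcal D(X)}\Big|\frac1P\sum_{P<p\le2P}a_p\chi_D(p)\Big|\ll XM^{-1/6}.$$
All these bounds are $O(H^2M^{-1/12})$. ∎

## 4. Random levels

Fix $R\ge2$, and then fix $\epsilon>0$ sufficiently small in terms of $R$. In §§4–6, constants may depend on $R$. Put
$$\ell=\log\log x,\qquad y=\exp((\log x)^\epsilon),\qquad V=y^{\ell^2},$$
and let $1\le k\le R\ell$. By the Sathe–Selberg theorem [T, Chapter II.6], the number of $N\le x$ with $\omega(N)=k$ is
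$$\pi_k(x)\asymp\frac x{\log x}\,\frac{\ell^{k-1}}{(k-1)!}\gg\frac{x}{R^k\log x}.\tag{1}$$

Write such an $N$ as $mn$, where $m$ is the part of $N$ composed of primes $\le y$. Put $r=k-\omega(m)$. Let $\mathcal R_m$ be the set of squarefree integers up to $x/m$ with exactly $r$ prime factors, all greater than $y$. Call $N$ *regular* if
$$m\le V,\qquad n\text{ is squarefree},\qquad \#\mathcal R_m\ge e^{-\ell^2}x/m.$$

By Rankin's trick, the first condition fails for at most
$$xV^{-1/\log y}\prod_{p\le y}\big(1-p^{-1+1/\log y}\big)^{-1}\ll xe^{-\ell^2}\log y$$
integers. The second fails for $O(x/y)$ integers. Summing over $m$, the third fails for $O(xe^{-\ell^2}\log y)$ others. So the irregular $N$ have proportion $O(e^{-\ell^2/2})$, which is smaller than every power of $1/\log x$.

Let $\mathbb P$ and $\mathbb E$ refer to a uniformly chosen regular $N\le x$ with $\omega(N)=k$. Given $m$, the factor $n$ is uniform on $\mathcal R_m$.

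Write $d\parallel m$ if $d\mid m$ and $(d,m/d)=1$. This forces $d\le V\le\sqrt x$ and $\omega(N/d)=k-\omega(d)$. So (1), applied at $x/d$ and at $x$, gives
$$\mathbb P(d\parallel m)\ll R^{\omega(d)}/d.\tag{2}$$

For $2\le z\le y$, let $m_z$ be the part of $m$ composed of primes $\le z$. Expanding over the divisors $d\parallel m$ and using (2), we obtain for fixed $\rho\ge1$
$$\mathbb E\,\rho^{\omega(m_z)}\ll_\rho(\log z)^{\rho R},\qquad \mathbb E\,w(m)^{-1}\ll1,\qquad \mathbb E\,|w(m)-w(m_z)|\ll\frac1z.\tag{3}$$
For the last bound, use $|w(m)-w(m_z)|\ll\sum_{p\mid m,\,p>z}1/p$.

**Lemma 6 (small primes).** *If $H\ge(\log x)^{1/(4R)}$, $2\le z\le y$ and $0<\gamma\le1$, then*
$$\mathbb P\big(|F_H(m)-F_H(m_z)|>\gamma\big)\ll\gamma^{-1}\big(z^{-1/13}+H^{-1/13}\big).$$

*Proof.* By (2), the probability that $p^2\mid m$ for some $p>z$ is $O(1/z)$. Outside this event, pass from $m_z$ to $m$ by adjoining primes in increasing order. Each step goes from some $a$ to $ap$, where $ap\parallel m$ and all prime factors of $a$ are below $p$.

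By (2) and Lemma 5, the expected total change in $F_H$ outside that event is
$$\ll\sum_{P=2^jz<y}\ \sum_{a:\ q\mid a\Rightarrow q\le2P}\frac{(2R)^{\omega(a)}}a\big(P^{-1/12}+H^{-1/12}\big)\ll z^{-1/13}+(\log y)^{2R+1}H^{-1/12}.$$
The last term is $O(H^{-1/13})$ because $\epsilon$ is small. Apply Markov's inequality. ∎

Say that $D$ *splits* an integer if $\chi_D(p)=1$ for each of its prime factors $p$.

**Lemma 7 (large primes).** *Fix $s$. If $D_1,\dots,D_s\in\mathcal D((\log x)^{3R})$ are independent in $\mathbb Q^\times/\mathbb Q^{\times2}$, then*
$$\mathbb P(\text{every }D_i\text{ splits }n\mid m)=2^{-rs}\big(1+O_s(e^{-\ell^2})\big).$$

*Proof.* Write $n=p_1\cdots p_r$ in increasing order. The indicator of the event is $2^{-rs}\prod_{i,j}(1+\chi_{D_i}(p_j))$. Every nonconstant term of the expanded product has the form $\prod_j\psi_j(p_j)$. Here some $\psi_j$ is nonprincipal, with modulus at most a fixed power of $\log y$.

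Fix the other primes, with product $n'$. Then $p_j$ ranges over the primes in a subinterval of $(y,x/(mn')]$. By Siegel–Walfisz, the sum over $p_j$ is $\ll\frac{x}{mn'}e^{-c\sqrt{\log y}}$. Sum over $n'$ and over the terms, and divide by $\#\mathcal R_m$. The relative error is
$$\ll2^{rs}e^{\ell^2}(\log x)\,e^{-c\sqrt{\log y}}\ll e^{-\ell^2}.\qquad∎$$

## 5. Proof of Theorem A

Let $\ell/R\le k\le R\ell$. All limits in this section are uniform in $k$.

**Step 1: counting the fields that survive the small primes.** Fix $u>0$ and put $H=u2^{k/2}$. For fixed $z$, the variable $m_z$ is tight by (2). So Lemma 4(b) gives $F_H(m_z)-\kappa w(m_z)\to0$ in probability. Letting $z\to\infty$ and using Lemma 6 and (3), we get
$$2^{-r}\,\#S(m,u2^{k/2})-\kappa w(m)u^2\to0\quad\text{in probability}.$$

By monotonicity in $u$, this holds uniformly on compact subsets of $(0,\infty)$. Also $1/w(m)$ is tight by (3). We may therefore apply it with $u$ depending on $m$, namely to
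$$H_m=t\big(2^k/\kappa w(m)\big)^{1/2},\qquad S_m=S(m,H_m).$$
Together with (3), this shows that with probability $1-o(1)$,
$$\#S_m=(t^2+o(1))2^r,\qquad r\ge0.9k,\qquad w(m)\ge1/k.$$
Fix such an $m$. By Siegel's theorem, $S_m\subset\mathcal D(X)$ with $X=2^{1.1k}\le(\log x)^R$.

**Step 2: a Poisson law.** Let $Z$ be the number of $D\in S_m$ that split $n$. No prime factor of $n$ divides any $D\in S_m$, and an inert prime factor would give $c_D(n)>y>H_m$. Hence $\eta(N)>H_m$ if and only if $Z=0$.

The $s$-th factorial moment of $Z$ is a sum over $s$-tuples of distinct elements of $S_m$. All but $O_s((\#S_m)^{s-1})$ tuples are independent modulo squares. By Lemma 7, the independent tuples contribute $t^{2s}+o(1)$.

Now consider tuples of rank $j<s$ modulo squares, ordered so that $D_1,\dots,D_j$ is a basis. The $D_i$ are distinct and negative, so the expression for $D_{j+1}$ involves at least three basis elements, say $D_1,D_2,D_3$.

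Fix the relations, for which there are $O_s(1)$ choices, and fix $D_4,\dots,D_j$. Then $D_1D_2D_3D_{j+1}\le X^4$ is a fixed squarefree number times a square. It takes at most $X^2$ values, each with $X^{o(1)}$ factorizations. The number of these tuples is therefore
$$\ll(\#S_m)^{j-3}X^{2+o(1)}=o\big((\#S_m)^j\big),$$
because $X^2=2^{2.2k}$ and $(\#S_m)^3\gg2^{2.7k}$. Each tuple has probability $O(2^{-rj})$ by Lemma 7, so together they contribute $o(1)$.

Thus $Z$ converges in law to a Poisson variable of mean $t^2$. Since $w(N)=(1+o(1))w(m)$, we conclude that for each $t>0$,
$$\mathbb P\big(\eta(N)\lambda(N)^{1/2}>t\mid m\big)\to e^{-t^2}\quad\text{in probability}.\tag{4}$$

**Step 3: from $\eta$ to $\tilde d$.** By (4) and Lemma 7, with probability $1-o(1)$ we have $\eta(N)\le2^k$, and neither $-3$ nor $-4$ splits $n$. Let $D$ attain $\tilde d(N)$. Proposition 1 gives $h(D)c_D(N)\le6\cdot2^k$. As in Step 2, it follows that $|D|<y$ and that $D$ splits $n$. So $D<-4$, and the equality case of Proposition 1 gives $\tilde d(N)=\eta(N)$.

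Hence (4) also holds for $\tilde d$, which proves the uniform statement. The density statement follows because $\omega(N)\sim\ell$ for almost all $N\le x$. ∎

## 6. Proof of Theorem B

To pass from the limit law to the mean, we need a tail bound.

**Lemma 8.** *For large $X$ there is a set $\mathcal E_X$ of squarefree integers with the following properties.*

1. *$\sum_{d\in\mathcal E_X,\,d\le Y}1/d\ll X^{-0.9}\log Y$ for all $Y\ge2$.*
2. *If $4^{\omega(a)}\le X^{0.01}$ and no element of $\mathcal E_X$ divides $a$, then $\gg4^{-\omega(a)}X$ elements of $\mathcal D(X)$ split $a$.*

*Proof.* For coprime odd squarefree $g,b$, put
$$A(g,b)=\sum_{v\le X,\ v\equiv7\,(8),\ g\mid v}\mu^2(v)\Big(\frac{-v}b\Big),\qquad\mathcal E_X=\{gb:\ b>1,\ |A(g,b)|>X^{0.97}\}.$$

Suppose $1<b\le X$, and write $\mu^2(v)=\sum_{f^2\mid v}\mu(f)$. Use Pólya–Vinogradov for $f\le X^{1/4}$ and the trivial bound otherwise. This gives $A(g,b)\ll X^{3/4}\log X$, so only $b>X$ contributes to $\mathcal E_X$. For $B\ge X$, (LS) gives
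$$\sum_{B<b\le2B}|A(g,b)|^2\ll X^{1.01}B/g.$$
These $b$ contribute $O(X^{-0.93}g^{-2})$ to the sum of reciprocals. Summing over $g$ and dyadic $B$ proves property 1.

Let $a'$ be the product of the odd primes dividing $a$, and put $j=\omega(a')$. The indicator of $(\frac{-v}p)=1$ is $\frac12\big(1-1_{p\mid v}+(\frac{-v}p)\big)$. So the number of $D\equiv1\pmod8$ in $\mathcal D(X)$ that split $a$ is
$$2^{-j}\sum_{gb\mid a'}\mu(g)A(g,b)=2^{-j}\bigg(\frac X{\pi^2}\prod_{p\mid a'}\frac p{p+1}+O(2^j\sqrt X)+O(3^jX^{0.97})\bigg).$$
Here the terms with $b=1$ count the squarefree $v\equiv7\pmod8$ prime to $a'$. The product is at least $(3/4)^j$ and $4^j\le X^{0.01}$, so property 2 follows. ∎

Apply the lemma with $a=N$ and $X=H^2/\log^3H$. For large $H$, we have $h(D)\le H$ throughout $\mathcal D(X)$. Therefore
$$\#\{N\le x:\eta(N)>H\}\ll X^{-1}\sum_{N\le x}4^{100\omega(N)}+xX^{-0.9}\log x\ll x(\log x)^{A_0}H^{-3/2}$$
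for an absolute constant $A_0$. Consequently
$$\sum_{N\le x}\eta(N)^{5/4}\ll x(\log x)^{A_0}.\tag{5}$$

**Lemma 9.** *Let $1\le k\le R\ell$, $T\ge1$ and $H=T2^{k/2}$. If $(\log x)^{1/(4R)}\le H\le(\log x)^R$, then $\mathbb P(\eta(N)>H)\ll T^{-3/2}$.*

*Proof.* We may assume $T$ is large. Put $z=T^{100}$ if $T^{100}\le H$, and $z=y$ otherwise. In the second case $T\ge(\log x)^{1/(400R)}$. Put $a=m_z$ and $X=H^2T^{-0.01}$, so that $X\ge H^{1.99}$.

Apply (3) with $\rho=(2R)^{2000}$. Since $\epsilon$ is small, in both cases
$$\mathbb P\big((2R)^{\omega(a)}>T^{0.001}\big)\ll T^{-2}(\log z)^{\rho R}\ll T^{-3/2}.$$
Discard this event.

For squarefree $d$, (2) implies $\mathbb P(d\text{ divides }m)\ll(2R)^{\omega(d)}/d$. So the remaining probability that $a$ has a divisor in $\mathcal E_X$ is
$$\ll T^{0.001}X^{-0.9}\log V\ll H^{-3/2}.$$
Discard this event too.

By Lemma 8, there are now $\gg XT^{-0.001}$ elements of $\mathcal D(X)$ that split $a$. By Lemma 3(a) with $A=1$, only $O(XT^{-0.005})$ of them have $h(D)>H$. Hence $F_H(a)\ge2T^{-0.02}$. It follows that $F_H(m)\ge T^{-0.02}$ outside an event of probability $O(T^{-2})$. This is trivial when $z=y$, and otherwise follows from Lemma 6.

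Fix such an $m$, and let $Z$ count the $D\in S(m,H)$ that split $n$. Put
$$\nu=2^{-r}\,\#S(m,H)=T^2F_H(m)\ge T^{1.98}.$$
By Siegel's theorem, $|D|\le H^3$ on $S(m,H)$. Any two distinct elements of $\mathcal D$ are independent modulo squares. So by Lemma 7, $Z$ has mean $\sim\nu$ and variance $O(\nu+\nu^2e^{-\ell^2})$. Chebyshev's inequality gives $\mathbb P(Z=0\mid m)\ll T^{-3/2}$. Finally, $Z>0$ implies $\eta(N)\le H$. ∎

We claim that, for $i=0,1$,
$$\sum_{N\le x}\Big(\frac{\varphi(N)}N\Big)^i\Big(\tilde d(N)-\frac{\sqrt\pi}2\lambda(N)^{-1/2}\Big)=o\big(x(\log x)^{\sqrt2-1}\big).\tag{6}$$
Take $R$ to be a large absolute constant. By (5), replacing $\tilde d(N)$ by $0$ whenever $\eta(N)>(\log x)^R$ changes the sum by $O(x)$. We make this replacement. Note also that $\lambda(N)^{-1/2}\ll4^{\omega(N)}$. We now divide the sum according to $k=\omega(N)$.

*The range $k>R\ell$.* There are $O(x(\log x)^{1-R\log2})$ such $N$. By (5) and Hölder's inequality, they contribute $O(x)$.

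For $k\le R\ell$, the summands are bounded by a power of $\log x$, so irregular $N$ may be ignored.

*The range $k<\ell/R$.* Lemma 9 and the bound for $\lambda^{-1/2}$ show that these $N$ contribute $O(x(\log x)^{2/R})$.

*The range $\ell/R\le k\le R\ell$.* Put
$$G=(\varphi(N)/N)^i(\kappa w(N))^{-1/2},\qquad Y=\tilde d(N)\lambda(N)^{1/2}.$$
Up to a factor $1+o(1)$, $G$ is a function of $m$. The replacement above occurs with probability $o(1)$, by Lemma 9. So by (4), $Y$ is asymptotically independent of $G$, and its limit law has mean $\int_0^\infty e^{-t^2}dt=\sqrt\pi/2$.

The variable $G$ is uniformly integrable by (3), and $GY$ is uniformly integrable by Lemma 9. Hence $\mathbb E(GY)=\frac{\sqrt\pi}2\mathbb EG+o(1)$, uniformly in $k$. Multiply by $2^{k/2}\pi_k(x)$ and sum over $k$. Since $\sum_{N\le x}2^{\omega(N)/2}\ll x(\log x)^{\sqrt2-1}$, this proves (6).

Finally, let $f\ge0$ be multiplicative and bounded on prime powers, with $f(p)=\sqrt2+O(1/p)$. The Selberg–Delange theorem [T, Chapter II.5] gives
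$$\sum_{N\le x}f(N)\sim\frac{x(\log x)^{\sqrt2-1}}{\Gamma(\sqrt2)}\prod_p\Big(1-\frac1p\Big)^{\sqrt2}\sum_{a\ge0}\frac{f(p^a)}{p^a}.$$
Apply this to $f(N)=(\varphi(N)/N)^i\big(2^{\omega(N)}/w(N)\big)^{1/2}$. With (6), it evaluates $\sum d_0(N)/2$ and $\sum d_1(N)/N$. Partial summation gives Theorem B. ∎

## 7. Proof of Theorem C

Let $Q(H)$ be the number of odd primes that divide some $D\in S(1,H)$. Let $K_H$ be the compositum of the corresponding quadratic fields, and write $[K_H:\mathbb Q]=2^{\varrho(H)}$. In the random model for $\mathcal Q(X)$, put
$$\mathbf M=\sup_{\Delta:\ \sigma\Delta<0}\frac1{|\Delta|\,\mathbb L_\Delta^2},\qquad\beta=\frac{\pi^2\log2}2\,\mathbb E\,\mathbf M.$$
By Lemma 3 and Fatou's lemma, $\mathbb E\,\mathbf M^2\le\sum_\Delta\Delta^{-2}\,\mathbb E\,\mathbb L_\Delta^{-4}<\infty$. So $0<\beta<\infty$.

**Lemma 10.** *As $H\to\infty$, we have $\varrho(H)\sim Q(H)\sim\dfrac{\beta}{\log2}\cdot\dfrac{H^2}{\log H}$.*

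*Proof.* For large $H$, every $D\in S(1,H)$ has $|D|<H^3$, and so has at most one prime factor above $H^{3/2}$. Choosing one $D$ for each such prime gives a set independent modulo squares. Hence
$$Q(H)-H^{3/2}\le\varrho(H)\le Q(H)+2.$$

The $D\in\mathcal D$ divisible by an odd prime $q$ are the numbers $\Delta q^*<0$ with $q\nmid\Delta$. Fix a large $T$. There are $O(H^2/(T\log H))$ primes $q\le H^2/T$.

Now let $H^2/T<q$ and $X/2<q\le X$. If $\Delta q^*\in S(1,H)$, then $|\Delta|\le X$. For each $\Delta$, Lemma 3(a) with $A=-4$ bounds the number of such $q$ by $O\big(H^4/(\Delta^2X\log H)\big)$. Summing over $\Delta$ and dyadic $X$, the pairs with $q>TH^2$ or $|\Delta|>T^2$ account for $O(H^2/(T\log H))$ primes.

Up to this error, $Q(H)$ counts the $q\le TH^2$ such that
$$q\le\pi^2H^2|\Delta|^{-1}L(1,\chi_\Delta\chi_{q^*})^{-2}$$
for some $\Delta$ with $|\Delta|\le T^2$ and $\Delta q^*<0$. By Lemma 3(b), their number is asymptotic to $\frac{H^2}{2\log H}\mathbb E\min(T,\pi^2\mathbf M_T)$. Here $\mathbf M_T$ is the supremum restricted to $|\Delta|\le T^2$. Let $T\to\infty$ and use monotone convergence. ∎

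**Part (a).** Let $p$ be large in terms of $C$. If some $D\in S(1,C)$ splits $p$, then Proposition 1 gives $d_1(p)\le C(p-1)$.

Conversely, suppose that $d_1(p)\le Cp$ and that $D$ attains this degree. Then $h(D)c_D(p)\le7C$. So $D$ lies in a fixed finite set and splits $p$. Either $D\in\{-3,-4\}$, or $d_1(p)=(p-1)h(D)$. In both cases $h(D)\le C$, since $p$ is large and $h(D)$ is an integer.

Thus $d_1(p)>Cp$ exactly when $p$ is inert in every field of $S(1,C)$. Equivalently, its Frobenius in $K_C$ is complex conjugation. So $\delta(C)=2^{-\varrho(C)}$, and Lemma 10 proves (a).

**Part (b).** We combine Lemmas 3 and 10 with the methods of Ankeny [A] and Montgomery [M, Chapter 13] for the least nonresidue.

Fix a smooth $W\ge0$ supported in $[\frac12,1]$ with $\int W=1$. Under $\mathrm{ZF}(\theta)$, every nonprincipal $\chi$ modulo $f$ satisfies
$$\sum_q\chi(q)W(q/X)\log q\ll X^\theta\log f.\tag{7}$$
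This follows from the explicit formula. The Mellin transform of $W$ decays rapidly, there are $O(\log(f(|t|+2)))$ zeros with ordinate in $[t,t+1]$, and prime powers contribute $O(\sqrt X)$. Without $\chi$, the sum is $\sim X$.

For the upper bound, let $p$ be odd and take $X=(A\log p)^{1/(1-\theta)}$ with $A$ a large constant. Expand $\frac14(1-\chi_{-4}(q))\big(1+(\frac{-q}p)\big)$ and apply (7). This gives $\gg X/\log X$ primes $q\le X$ such that $q\equiv3\pmod4$ and $-q$ splits $p$. By Lemma 3(a), one of them has $L(1,\chi_{-q})\ll1$. Hence $d_1(p)\le(p-1)h(-q)\ll p\sqrt X$.

For the lower bound, Lemma 10 shows that every character of $K_H$ has conductor $f$ with $\log f\ll Q(H)\log H\ll H^2$. By (7) and orthogonality, the weighted number of primes whose Frobenius is complex conjugation is
$$(1+o(1))2^{-\varrho(H)}X+O(X^\theta H^2).$$
So there is such a prime $p\in[X/2,X]$ when $X=(A\,2^{\varrho(H)}H^2)^{1/(1-\theta)}$. By Lemma 10, $\log p\asymp H^2/\log H$. Every $D$ has either $h(D)>H$ or $c_D(p)=p+1>H$. Therefore $\eta(p)>H\asymp\sqrt{\log p\log\log p}$. ∎

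## 8. Proof of Theorem D

The idea is to choose the prime factors of $N$ on two scales. Primes of size about $\log X$ eliminate all but about $X^{1/2}$ of the fields in $\mathcal D(X)$. Only the remaining fields require primes of size about $\log^2X$.

Assume GRH. Fix a small $\varepsilon>0$, let $X\to\infty$, and put
$$\alpha=\tfrac12+\varepsilon,\qquad k=\Big\lceil\frac{(\frac12+2\varepsilon)\log X}{\log(1/\alpha)}\Big\rceil,\qquad\Phi(N)=\sum_{D\in\mathcal D(X)}\varepsilon^{\,I_D(N)}.$$
Here $I_D(N)$ is the number of primes $p\mid N$ with $\chi_D(p)=-1$.

**First scale.** Let $N_1$ be the product of the first $k$ primes above $\log X$. Then $\log N_1\sim k\log\log X$. Each $D\in\mathcal D(X)$ is divisible by at most $\log X/\log\log X$ of these primes, and each of them costs a factor of at most $2$ in the next inequality. Thus
$$\Phi(N_1)\le X^{o(1)}\sum_{v\ge1}e^{-v/X}\prod_{p\mid N_1}\Big(\frac{1+\varepsilon}2+\frac{1-\varepsilon}2\Big(\frac{-v}p\Big)\Big).$$
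Expand the product. Its coefficients are nonnegative with sum $1$, and the constant term is at most $\alpha^k\le X^{-1/2}$.

Under GRH, a primitive nonprincipal $\chi$ modulo $b$ satisfies
$$|L(\tfrac{1+\varepsilon}2+it,\chi)|\le\exp\Big(O_\varepsilon\big(\log^{1-\varepsilon}(b(|t|+2))\big)\Big)$$
by Littlewood's bound [IK, Theorem 5.19]. For $1<b\mid N_1$ we have $(\log b)^{1-\varepsilon}=o(\log X)$. Mellin inversion therefore gives
$$\sum_{v\ge1}\Big(\frac vb\Big)e^{-v/X}\ll X^{(1+\varepsilon)/2+o(1)}.$$
Hence $\Phi(N_1)\le X^{1/2+\varepsilon}$ for large $X$.

**Second scale.** Put $Y=(\log X)^{2+\varepsilon}$, and weight primes by $W(q/Y)\log q$. By (7), uniformly for $D\in\mathcal D(X)$, the inert primes carry a proportion $\frac12+o(1)$ of the weight. This remains true after deleting any $2k$ primes.

By averaging, if $\omega(N')\le2k$, there is a prime $q\in[Y/2,Y]$ with $q\nmid N'$ and $\Phi(N'q)\le\alpha\Phi(N')$. Starting from $N_1$, adjoin $k$ such primes. The resulting $N$ satisfies
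$$\Phi(N)\le X^{1/2+\varepsilon}\alpha^k\le X^{-\varepsilon},\qquad\frac{\log N}{\log\log N}\sim(3+\varepsilon)k.$$

Every $D\in\mathcal D(X)$ now has $I_D(N)\ge\varepsilon\log X/\log(1/\varepsilon)$. So $c_D(N)\ge(\log X)^{I_D(N)}>X$. Every other $D\in\mathcal D$ has $h(D)\ge X^{1/2-o(1)}$. Hence $\eta(N)\ge X^{1/2-o(1)}$, and Proposition 1 gives
$$\mathfrak m\ge\frac{\log(1/\alpha)}{(3+\varepsilon)(1+4\varepsilon)}.$$
Let $\varepsilon\to0$. The statement for $d_1(N)/N$ follows in the same way, since $N/\varphi(N)\ll\log\log N$. ∎

## References

- [A] N. C. Ankeny, *The least quadratic non residue*, Ann. of Math. 55 (1952), 65–72.
- [BC] A. Bourdon and P. L. Clark, *Torsion points and isogenies on CM elliptic curves*, arXiv:1906.07121.
- [CCS] P. L. Clark, B. Cook and J. Stankewicz, *Torsion points on elliptic curves with complex multiplication*, arXiv:0907.2499.
- [CGPS] P. L. Clark, T. Genao, P. Pollack and F. Saia, *The least degree of a CM point on a modular curve*, J. London Math. Soc. 105 (2022).
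- [CP] P. L. Clark and P. Pollack, *The truth about torsion in the CM case, II*, arXiv:1612.06318.
- [G] Y. Guo, *The Waring–Goldbach problem in short intervals under the Generalized Riemann Hypothesis*, arXiv:2609.16048.
- [HB] D. R. Heath-Brown, *A mean value estimate for real character sums*, Acta Arith. 72 (1995), 235–275.
- [IK] H. Iwaniec and E. Kowalski, *Analytic Number Theory*, AMS, 2004.
- [M] H. L. Montgomery, *Topics in Multiplicative Number Theory*, Lecture Notes in Math. 227, Springer, 1971.
- [O] OpenAI, *The Quasi-Riemann Hypothesis: A Zero-Free Half-Plane $\Re s>7/8$*, preprint, 30 September 2026, github.com/openai/math.
- [Sh] G. Shimura, *Introduction to the Arithmetic Theory of Automorphic Functions*, Princeton, 1971.
- [So] K. Soundararajan, *The number of imaginary quadratic fields with a given class number*, arXiv:0707.0237.
- [T] G. Tenenbaum, *Introduction to Analytic and Probabilistic Number Theory*, 3rd ed., AMS, 2015.
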